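# Bounded Control of Noisy Linear Systems under One-Bit Intermittent Observations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a noisy linear plant can be stabilized if its inputs are bounded, each output is seen through a memoryless one-bit sensor, and both links lose packets without acknowledgement. Stabilizability, detectability and spectral radius at most one are necessary, and we prove that they suffice. For every positive input bound, one explicit policy keeps all moments of the state bounded under Gaussian noise, whatever the Jordan structure on the unit circle. The sensor link may also fade as the plant drifts away. Suppose that packets arrive with probability of order $\|y\|^{-\alpha}$ when the output $y$ is large, and that the largest Jordan block on the unit circle has size $n\ge2$. Then all moments can be kept bounded if and only if $\alpha<2/(2n-1)$. Above this exponent no policy keeps the state bounded in probability, even with unbounded inputs and packets of unlimited precision.

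## 1 Introduction

A networked control loop has to cope with lost packets [2, 3], coarse measurements [4, 5] and saturating actuators. In the absence of noise, the last of these is well understood: bounded state feedback can globally stabilize a linear plant exactly when the plant is stabilizable and has spectral radius at most one [6].

Less is known when the noise is unbounded. Mean-square boundedness under bounded controls was established for Lyapunov stable plants in [7, 8], using the drift theorem of [9], and was extended to a lossy control link in [10]. Mishra, Chatterjee and Quevedo [1] treat losses on both links by predictive control. They need a Kalman filter at the sensor, real-valued packets, acknowledgements, and semi-simple eigenvalues on the unit circle. The last condition excludes the double integrator. A state-feedback result without this condition was announced in [11], but [1], following [8], lists the non-semi-simple case as open.

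Results with few bits per sample usually place intelligence at the sensor. The encoders of [4, 5, 12] rescale themselves, and the controls there are unconstrained. The fixed quantizer of [13] works with bounded controls, but it is a designed quantizer of the full state of a Lyapunov stable plant. For a sensor that merely saturates, global stabilization was obtained in [14, 15] for noise-free plants with unconstrained inputs. Links whose quality depends on the state were studied in [16]. I am not aware of an earlier result covering saturated sensors, bounded inputs and unbounded noise together for general plants, or of an exact limit on how fast the link may fade.

A saturated sensor is informative about magnitudes only near its threshold, and a bounded input needs a long time to bring the output there. During that time the noise in a large Jordan block hides the smaller blocks. The policy below therefore measures and regulates blocks of different sizes concurrently, on different time scales. It borrows three ideas: moving the output in order to read a saturated sensor [14, 15] (see also [17]), alternating between zooming out and zooming in [4, 5, 12], and working in a rotating frame [7].

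The article contributes the following.

- Every stabilizable and detectable plant with spectral radius at most one can be stabilized in all moments, with arbitrarily small inputs and one noisy bit per output (Theorem 1). No encoder, acknowledgement or restriction on Jordan blocks is needed.
- The sensor link may fade at any rate $\alpha<2/(2n-1)$, and for $n\ge2$ this exponent is exact (Theorem 2 and Corollary 2).
- Without noise, every such plant can be driven to the origin from any initial state under simultaneous input and output saturation (Corollary 1).

Section 2 states the problem and Section 3 constructs the policy. Sections 4 and 5 treat tractability and stability, Section 6 proves the converse, and Section 7 closes. The longer proofs are in the Appendix.

### Notation

We write $\|\cdot\|$ for the Euclidean norm and $v^{(i)}$ for the $i$th entry of a vector $v$. The relation $f\lesssim g$ means $f\le cg$ for a constant $c$ that does not depend on time, on the realization, or on the variable scales $h$, $L$, $\Lambda$, $M$ used below.

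## 2 Problem Statement

The plant is

$$x_{t+1}=Ax_t+\nu_tBu_t+w_t,\qquad y_t=Cx_t,\tag{1}$$

with $x_t\in\mathbb R^d$, $u_t\in\mathbb R^m$ and $y_t\in\mathbb R^q$. For a given $u_{\max}>0$, the commands must satisfy

$$\|u_t\|_\infty\le u_{\max}.\tag{2}$$

The variable $\nu_t\in\{0,1\}$ indicates whether the command arrives. The controller sees neither $y_t$ nor $\nu_t$. It receives symbols $b_t\in[-1,1]^q$, and a *policy* computes $u_t$ from $b_0,\dots,b_{t-1}$.

Let $(\mathfrak F_t)$ be a filtration such that $x_0$ is $\mathfrak F_0$-measurable and $b_t,\nu_t,w_t$ are $\mathfrak F_{t+1}$-measurable. Write $\mathbb E_t$ for expectation given $\mathfrak F_t$. We assume the following.

**(A1)** $\mathbb E_t[w_t]=0$ and $\mathbb E_t[\nu_t]=p_c>0$.

**(A2)** There are $\gamma\in(0,1]$, $\alpha\ge0$ and $Y\ge0$ such that, whenever $|y_t^{(i)}|>Y$,

$$\operatorname{sgn}(y_t^{(i)})\,\mathbb E_t\big[b_t^{(i)}\big]\ \ge\ \gamma\Big(\mathbb E_t\big[(b_t^{(i)})^2\big]+(1+\|x_t\|)^{-\alpha}\Big).$$

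**(A3)** $(A,B)$ is stabilizable, $(A,C)$ is detectable, and $A$ has spectral radius at most one.

Let $n$ be the size of the largest Jordan block of $A$ on the unit circle. We assume $n\ge1$, since otherwise $u_t=0$ suffices.

**Remark 1.** For $\alpha=0$, (A2) asks only that the symbol be biased toward the sign of a large output. For example, the sensor may send $\operatorname{sgn}(y_t^{(i)}+\varsigma_t^{(i)})$ or $\operatorname{sat}(y_t^{(i)}+\varsigma_t^{(i)})$, where the measurement noise $\varsigma_t$ is i.i.d. with any law. The link may flip the sign with a fixed probability below $1/2$, and may erase the symbol, which is recorded as $0$, with a fixed probability below $1$. If instead the arrival probability is only bounded below by $c(1+\|y_t\|)^{-\alpha}$, then (A2) holds with that $\alpha$.

**Definition 1.** The state is *bounded in $r$th moment* if $\sup_t\mathbb E\|x_t\|^r<\infty$. It is *bounded in probability* if $\sup_t\mathbb P(\|x_t\|>M)\to0$ as $M\to\infty$.

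**Problem Statement.** Decide for which plants and exponents $\alpha$ a policy obeying (2) can bound every moment of the state, and construct such a policy.

## 3 Setup

Sections 3–5 assume (A1)–(A3) and $\alpha<2/(2n-1)$. We can then fix $\delta\in(0,1/4)$ such that

$$\alpha\mu_n\le1-2\delta,\qquad\text{where }\ \mu_j:=j-\tfrac12+\delta.\tag{3}$$

The policy also uses a large integer $R$ and a small number $\varepsilon$ with $1/\varepsilon$ an integer. Both depend only on $A$ and $C$, and are fixed in the proof of Lemma 4.

### 3.1 Normal form

After a change of coordinates, which affects only $\gamma$, we have $x=(x^c,x^s)$ and $A=\operatorname{bdiag}(A_c,A_s)$. Here $A_s$ is Schur stable and the $D\times D$ matrix $A_c$ has its spectrum on the unit circle. The corresponding pair $(A_c,B_c)$ is controllable and $(A_c,C_c)$ is observable.

A Jordan block with eigenvalue $\lambda\ne0$ is similar to $\lambda$ times the exponential of a shift. Hence we may split vectors $z\in\mathbb R^D$ into blocks $z_{j,k}\in\mathbb R^{d_j}$, $1\le k\le j\le n$, so that

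$$A_c=Se^N,\qquad (Sz)_{j,k}=S_jz_{j,k},\qquad (Nz)_{j,k}=z_{j,k-1},$$

where each $S_j$ is orthogonal and $z_{j,0}=0$. The blocks $z_{j,1},\dots,z_{j,j}$ form *class* $j$. This class collects the Jordan blocks of size $j$ and may be empty. The blocks $z_{j,j}$ are called *leading*, and they span $\ker N$.

By controllability there are matrices $\Theta_l$ with $\sum_{l=0}^{D-1}A_c^{D-1-l}B_c\Theta_l=A_c^{D-1}$. The policy chooses virtual inputs $a_t\in\mathbb R^D$, with $a_t=0$ for $t<0$, and transmits

$$u_t=p_c^{-1}\sum_{l=0}^{D-1}\Theta_lS^{t-l+1}a_{t-l}.$$

There is $\bar a>0$ such that (2) holds if $\sup_t\|a_t\|\le\bar a$. Define $z_0=x_0^c$ and

$$z_{t+1}=e^Nz_t+a_t+\omega_t,\qquad \omega_t:=S^{-t-1}\big(w_t^c+(\nu_t-p_c)B_cu_t\big).\tag{4}$$

Then $\mathbb E_t[\omega_t]=0$. After $D$ steps, each virtual input has the same effect on $x_t^c$ as on $S^tz_t$. So for some $\rho<1$ the residual $e_t:=x_t-(S^tz_t,0)$ satisfies

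$$\|e_t\|\lesssim1+\rho^t\|x_0\|+\sum_{s<t}\rho^{t-1-s}\|w_s\|.\tag{5}$$

Let $C_i$ be the $i$th row of $C_c$, and discard the outputs with $C_i=0$. We have $y_t^{(i)}=C_iS^tz_t+(Ce_t)^{(i)}$. For $0\le\ell<D$ and $h\ge1$, put

$$f_{i,\ell}(z):=C_iS^\ell z,\qquad [z]_i:=\max_\ell|f_{i,\ell}(z)|,\qquad |z|_h:=\max_{j,k}h^{1-k}\|z_{j,k}\|.$$

Note that

$$|z|_h\le\|z\|\lesssim h^{n-1}|z|_h,\qquad |Nz|_h\le|z|_h/h.\tag{6}$$

**Lemma 1.**

(a) *Let $h\ge n$ and let $\Delta$ be supported in class $j$. There is an input, linear in $\Delta$ and supported in block $(j,1)$, that steers $v_{s+1}=e^Nv_s+a_s$ from $v_0=0$ to $v_h=\Delta$. It satisfies*

$$\|a_s\|\le c|\Delta|_h/h,\qquad |v_s|_h\le c|\Delta|_h,\qquad |v_{s+1}-v_s|_h\le c|\Delta|_h/h,\tag{7}$$

*where $c$ depends only on $A$.*

(b) *There is $g=g(\varepsilon)$ such that $\mathcal T_\ell:=\{t:\|S^t-S^\ell\|\le\varepsilon\}$ meets every set of $g$ consecutive integers. There is $c_0$, independent of $\varepsilon$, such that for all $z$ and all $t\in\mathcal T_\ell$,*

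$$|C_iS^tz-f_{i,\ell}(z)|\le c_0\varepsilon[z]_i.\tag{8}$$

The proof is in the Appendix.

### 3.2 Slots

A *slot* with output $i$, index $\ell$, scale $h$ and target $\Delta$ starts at some time $s$ and lasts $3h$ steps. It adds an open-loop term to $a_t$, and the response to this term is called the *probe*. The probe is steered from $0$ to $\Delta$ in $h$ steps, moves freely for $h$ steps, and is steered back to $0$ in $h$ steps. The bounds (7) hold throughout, with a larger $c$.

The slot samples at the times $J:=\mathcal T_\ell\cap[s+h,s+2h)$. Its *reading* is $+1$ if $\sum_{t\in J}b_t^{(i)}\ge h^\delta$, is $-1$ if this sum is at most $-h^\delta$, and is $0$ otherwise.

### 3.3 Tests

Let $k(i)$ be the largest $k$ such that $C_i$ is nonzero on some block $(j,k)$. Choose $\varphi_{i,\ell}$ supported in one such block $(j,k(i))$, with $f_{i,\ell}(\varphi_{i,\ell})=1$. We take $\varepsilon$ small enough that $c_0\varepsilon\le1/4$ and $c_0\varepsilon[\varphi_{i,\ell}]_i\le1/2$ for all $i,\ell$.

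The *test at scale $h$* consists of $4n^2$ identical rounds. Each round runs, one after another, a slot of scale $h$ for every $i$, every $\ell$ and every $\sigma\in\{\pm1\}$, with target $\sigma h^{\mu_{k(i)}}\varphi_{i,\ell}$. The test is *passed* if every slot reads its own $\sigma$. Its duration $T$ is a constant multiple of $h$.

### 3.4 Phases

Let $j(i)$ be the largest $j$ such that $C_i$ is nonzero on block $(j,j)$. Outputs with no such $j$ are not used in phases. Choose $\psi_{i,\ell}$ supported in block $(j(i),j(i))$, with $f_{i,\ell}(\psi_{i,\ell})=1$.

We need two families of fixed linear maps. First, suppose that $\zeta\in\ker N$ vanishes in the classes below $j$, and that $f_{i,\ell}(\zeta)=0$ for all $\ell$ and all $i$ with $j(i)\ge j$. The remaining outputs also vanish on every $S^\ell\zeta=A_c^\ell\zeta$, so $\zeta=0$ by observability. Hence there are vectors $G_{j,i,\ell}$ such that, for all $\zeta\in\ker N$,

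$$\Big\|\zeta_{j,j}-\sum_{i:\,j(i)\ge j}\ \sum_\ell G_{j,i,\ell}f_{i,\ell}(\zeta)\Big\|\le c\max_{j'<j}\|\zeta_{j',j'}\|,\tag{9}$$

where an empty maximum is zero. Second, for $\xi$ in class $j$, the polynomial $l\mapsto(e^{lN}\xi)_{j,j}$ has degree below $n$ and determines $\xi$. Hence a linear map $F_j$ sends its values at $l=1,\dots,n$ to $e^{(n+1)N}\xi$.

A *level* $L$ is a power of two. Let $h_j=h_j(L)$ be the largest power of two not exceeding $L^{1/\mu_j}$, and set

$$\tau_j:=3qD(2R/\varepsilon+1)\,h_j/\varepsilon,\qquad \mathcal B(L):=\{z:\|z_{j,k}\|\le L\tau_j^{k-j}\text{ for all }j,k\}.$$

Thus $\tau_j$ divides $\tau_{j-1}$, so larger Jordan blocks are served more often.

The *phase at level $L$* lasts $n(n+1)\tau_1$ steps. Class $j$ divides it into *periods* of length $\tau_j$, and groups these into *cycles* of $n+1$ periods. All classes perform the following two actions concurrently, and their inputs are added.

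**Sweep.** In the last $\varepsilon\tau_j$ steps of each period, class $j$ runs consecutive slots of scale $h_j$. There is one slot for each $i$ with $j(i)=j$, each $\ell$, and each $\theta\in\varepsilon\mathbb Z\cap[-R,R]$. Its target is

$$\Delta=-\big(\theta L+f_{i,\ell}(v^<)\big)\psi_{i,\ell},$$

where $v^<$ is the sum of the probes of the classes below $j$ at the start of the slot. The estimate $\hat f_{i,\ell}$ is the largest $\theta$ whose slot reads $+1$, or $-R$ if there is none.

**Correction.** When a period of class $j$ ends, all classes $j'\ge j$ have just completed a sweep. Class $j$ then forms $\sum_{i:\,j(i)\ge j}\sum_\ell G_{j,i,\ell}\hat f_{i,\ell}$. Applying $F_j$ to the first $n$ such values in a cycle gives a vector $\hat\xi$. During the last period of the cycle, the class applies the input of Lemma 1(a) with $h=\tau_j$ and $\Delta_{j,k}=-L\tau_j^{k-j}\hat\xi_{j,k}$.

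### 3.5 The policy

Put $\kappa:=6n^2$. The policy repeats *episodes*, the first of which starts at time $0$. An episode has two parts.

1. Run tests at the scales $h_0,2h_0,4h_0,\dots$ until one is passed, say at scale $h$.
2. Run phases at the levels $h^\kappa,h^\kappa/2,\dots,L_0$.

Here $h_0$ and $L_0\le h_0^\kappa$ are powers of two. They are chosen large enough that all scales are at least $n$, that Proposition 1 below applies, and that

$$16n^2qD\sum_{k\ge0}\exp\big(-\gamma(2^kh_0)^\delta\big)\le\tfrac12.\tag{10}$$

## 4 Tractability

**Proposition 1.** *If $h_0$ and $L_0$ are large enough, the policy satisfies (2) for every sequence of received symbols. It needs a fixed number of real registers and a bounded number of elementary operations per step.*

*Proof.* A test target has $|\Delta|_h\lesssim h^{1/2+\delta}$. By induction on $j$, a sweep target has $\|\Delta\|\lesssim L$, and so $|\Delta|_{h_j}\lesssim Lh_j^{1-j}\lesssim h_j^{1/2+\delta}$. All estimates lie in $[-R,R]$, so a correction has $|\Delta|_{\tau_j}\lesssim\tau_j^{1/2+\delta}$.

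By (7), each of the at most $2n$ superposed inputs is bounded by a constant times its scale to the power $\delta-1/2<0$. Thus $\|a_t\|\le\bar a$ once $h_0$ and $L_0$ are large. The steering inputs are polynomials in time with explicit coefficients, by the proof of Lemma 1. The other stored quantities are $S^t$, the probes, counters, running sums, and finitely many past inputs and estimates. ∎

## 5 Stability

The analysis isolates two ways in which the policy can be misled: large noise and atypical symbols. Let

$$W_{s,t}:=\sum_{l=s}^{t-1}e^{(t-1-l)N}\omega_l.$$

A time interval is *$\Lambda$-regular* if $\|e_t\|\le\Lambda$ and $|W_{s,t}|_{t-s}\le\Lambda\sqrt{t-s}$ for all times $t$, and all pairs $s<t$, in it. For $\Lambda\ge1$, on such an interval (4) and (6) give

$$\|z_t\|\lesssim(1+t-s)^n(\|z_s\|+\Lambda).\tag{11}$$

A slot of scale $h$ is *faithful* if, for both $\sigma=\pm1$,

$$\Xi_\sigma:=\sum_{t\in J}\mathbf 1\{\sigma y_t^{(i)}>Y\}\Big(\gamma(1+\|x_t\|)^{-\alpha}-\sigma b_t^{(i)}\Big)<h^\delta.$$

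**Lemma 2.**

(a) *Given the past at its start, a slot of scale $h$ is unfaithful with probability at most $2e^{-\gamma h^\delta}$.*

(b) *If a slot is faithful and $\sigma y_t^{(i)}>Y$ for all $t\in J$, then its reading is not $-\sigma$. If in addition $\|x_t\|\le ch^{\mu_n}$ on $J$, and $h$ exceeds a threshold depending on $c$, then its reading is $\sigma$.*

*Proof.* Put $\phi_t=(1+\|x_t\|)^{-\alpha}$. We use $e^x\le1+x+x^2$ for $|x|\le1$. On the event $\sigma y_t^{(i)}>Y$, (A2) then gives

$$\mathbb E_t\big[e^{-\gamma\sigma b_t^{(i)}}\big]\le1-\gamma^2\phi_t\le e^{-\gamma^2\phi_t}.$$

So $e^{\gamma\Xi_\sigma}$ has conditional expectation at most one, which proves (a).

In (b), faithfulness gives $\sigma\sum_Jb_t^{(i)}>\gamma\sum_J\phi_t-h^\delta\ge-h^\delta$. Under the additional hypothesis, $\sum_J\phi_t\ge\lfloor h/g\rfloor(1+ch^{\mu_n})^{-\alpha}$. By (3) this exceeds $2h^\delta/\gamma$ for large $h$. ∎

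From now on $\Lambda\ge\Lambda_0$, where $\Lambda_0$ is a sufficiently large constant. A scale $h$ is called *large* if $h\ge\Lambda^{2/\delta}$, and a level $L$ is *large* if $h_n(L)$ is large. The next two lemmas are deterministic.

**Lemma 3.** *Let an episode start at time $s$ and run the test at scale $h$ from time $s_1$ to time $s_2$. Suppose that $[s,s_2]$ is $\Lambda$-regular and that the slots of this test are faithful.*

(a) *If the test is passed, then $\|z_s\|+\|z_{s_2}\|\lesssim\Lambda h^{2n}$.*

(b) *If $h$ is large and $h\ge\|z_s\|^2$, then the test is passed.*

**Lemma 4.** *Suppose that a phase at a large level $L$ occupies a $\Lambda$-regular interval and that its slots are faithful. If $z\in\mathcal B(L)$ at its start, then $z\in\mathcal B(L/2)$ at its end.*

To chain these lemmas, we use exponents $\chi'>\chi\ge1$. For a deterministic time $s$, let $\mathcal G(s,\Lambda)$ be the event on which the following three statements hold.

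- **(G1)** The interval $[s,s+\Lambda^{\chi'}]$ is $\Lambda$-regular.
- **(G2)** Every slot of large scale that starts in this interval is faithful.
- **(G3)** It is not the case that the first $\lceil\Lambda\rceil$ episodes starting after time $s$ all exist and each contain an unfaithful test slot.

**Lemma 5.** *One can choose $\chi$ and $\chi'$, depending only on $n$ and $\delta$, so that the following holds on $\mathcal G(s,\Lambda)$. If an episode starts at $s$ with $\|z_s\|\le\Lambda^\chi$, then an episode starts at some $s'\in(s,s+\Lambda^{\chi'}]$ with $\|z_{s'}\|\le\Lambda^\chi/2$.*

Lemmas 3–5 are proved in the Appendix. They lead to the main result.

**Theorem 1.** *Let (A1)–(A3) hold, let $\alpha<2/(2n-1)$, and let $u_{\max}>0$. The policy of Section 3 satisfies (2). For every $r>0$ there is a finite $p$, depending only on $r$, $n$ and $\delta$, such that*

$$\mathbb E\|x_0\|^p+\sup_t\mathbb E\|w_t\|^p<\infty\quad\Longrightarrow\quad\sup_t\mathbb E\|x_t\|^r<\infty.$$

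*In particular, if $x_0$ is Gaussian and the $w_t$ are i.i.d. Gaussian, this one policy bounds all moments of the state.*

The policy depends neither on $Y$ nor on the laws of $x_0$ and $w_t$. The proof of the theorem, given in the Appendix, also yields a deterministic statement.

**Corollary 1.** *Let (A3) hold, and suppose that $w_t=0$, $\nu_t=1$ and $b_t^{(i)}=\operatorname{sgn}y_t^{(i)}$. There is a policy satisfying (2) under which $x_t\to0$ for every $x_0$.*

A saturated output reveals its sign, so the corollary covers simultaneous input and output saturation. It asserts global convergence, not Lyapunov stability.

## 6 Fundamental Limits

For the converse we use a standard noise model and give the controller far more information.

**(A4)** The $w_t$ are i.i.d. $N(0,\Sigma)$ with $\Sigma\succ0$, and the $U_t$ are i.i.d. uniform on $[0,1]$. The objects $x_0$, $(w_t)$, $(\nu_t)$, $(U_t)$ are independent. At time $t$, a packet reaches the controller if and only if $U_t\le\pi(y_t)$, for a given function $\pi$. The packet may contain any function of $y_0,\dots,y_t$. The policy may be randomized and may observe the past values of $\nu$.

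The first statement is essentially known; see [8] for the condition on the spectral radius.

**Proposition 2.** *Under (A4), if a policy satisfying (2) keeps the state bounded in probability, then (A3) holds.*

*Proof.* Let $l^*A=\lambda l^*$ with $l\ne0$. If $|\lambda|\ge1$ and $l^*B=0$, then $l^*x_t$ is an uncontrolled process whose Gaussian part has diverging variance.

If $|\lambda|>1$, the contribution of the controls to $\lambda^{-t}l^*x_t$ is bounded by a constant, and that of $w_1,w_2,\dots$ by an almost surely convergent series. With positive probability the contribution of $w_0$ exceeds these and $|l^*x_0|$ by at least one. The state then diverges.

Finally, suppose that $\ker C$ contains a nonzero $A$-invariant subspace $V$ on which all eigenvalues have modulus at least one. Write $w_t=w_t'+w_t''$ with independent Gaussian terms, where $w_t''$ is nondegenerate on $V$ and takes values there. The response to $w''$ never affects the outputs. It is therefore independent of the rest of the state, and its variance diverges. ∎

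**Theorem 2.** *Let (A3) and (A4) hold with $n\ge2$. Suppose that $\pi(y)\le\min\{\bar\pi,\,c(1+\|y\|)^{-\alpha}\}$ for some $\bar\pi<1$. The following hold for every policy, even one that violates (2).*

(a) *If $\alpha>2/(2n-1)$, the state is not bounded in probability.*

(b) *If $\alpha=2/(2n-1)$, some moment of the state is unbounded.*

*Proof.* Since $2/(2n-1)<1$, we may decrease $\alpha$ and assume $\alpha<1$. Condition on $x_0$, $(\nu_t)$ and the randomization of the policy. The constants below do not depend on these.

Let $x_t^0$ be the trajectory generated by the inputs that the policy would use if no packet ever arrived. These inputs are now deterministic, so $x_t^0$ is Gaussian with covariance $\Sigma_t=\sum_{s<t}A^s\Sigma(A^s)^\top$. By observability of $(A_c,C_c)$, for $t\ge2D$,

$$\operatorname{tr}(C\Sigma_tC^\top)\gtrsim\sum_{s\le t-D}\|A_c^s\|^2\gtrsim t^{2n-1}.$$

So some entry of $Cx_t^0$ has standard deviation $\gtrsim t^{n-1/2}$. Whatever its mean, the bound on its density gives

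$$\mathbb E\,\pi(Cx_t^0)\lesssim(1+t)^{-\alpha(n-1/2)}.$$

For the same reason, the event $E_t=\{\|x_t^0\|\ge c't^{n-1/2}\}$ has probability at least $1/2$ if $c'>0$ is small.

On the event that $U_s>\pi(Cx_s^0)$ for all $s\le t$, no packet has arrived and $x_t=x_t^0$. We have $1-\pi\ge e^{-c''\pi}$ with $c''=1/(1-\bar\pi)$. Jensen's inequality, applied conditionally on $E_t$, now gives

$$\mathbb P\big(\|x_t\|\ge c't^{n-1/2}\big)\ \ge\ \mathbb E\Big[\mathbf 1_{E_t}\prod_{s\le t}\big(1-\pi(Cx_s^0)\big)\Big]\ \ge\ \tfrac12\exp\Big(-2c''\sum_{s\le t}\mathbb E\,\pi(Cx_s^0)\Big).$$

In case (a) the sum is bounded, so the right side stays bounded away from zero. In case (b) the sum is $O(\log t)$, so the right side is at least a fixed negative power of $t$. Then $\mathbb E\|x_t\|^r\to\infty$ for large $r$. ∎

Theorems 1 and 2, with Proposition 2 and Remark 1, answer the Problem Statement as follows.

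**Corollary 2.** *Let (A4) hold, let $n\ge2$, let the $\nu_t$ be i.i.d. with $p_c>0$, and let $x_0$ have all moments. Suppose that $\sup\pi<1$ and that $\pi(y)$ lies between two positive multiples of $(1+\|y\|)^{-\alpha}$. Then a policy obeying (2) can bound all moments of the state if and only if (A3) holds and*

$$\alpha<\frac{2}{2n-1}.$$

*In that case it suffices that the packets carry the signs of the outputs.*

The critical exponent is $2/3$ for the double integrator and $2/5$ for the triple integrator. It is the same for one-bit packets and tiny inputs as for real-valued packets and unbounded inputs.

**Remark 2.** For $n=1$, Theorem 1 allows every $\alpha<2$. This is also exact when $C=I$ and $A$ has at least three eigenvalues on the unit circle, counted with multiplicity. Indeed, $\Sigma_t$ then has three eigenvalues $\gtrsim t$. Hence $\mathbb E\,\pi(x_t^0)\lesssim(1+t)^{-\alpha/2}$ for $\alpha<3$, and the proof of Theorem 2 applies unchanged.

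## 7 Epilogue

The conditions that govern bounded control of a noise-free plant with exact measurements remain sufficient under unbounded noise, one-bit sensors and unacknowledged losses. The only further requirement is a limit on the fading of the sensor link, and this limit is set by the largest Jordan block on the unit circle.

The policy was designed to settle stabilizability. Its constants are very large, it minimizes no cost, and it has not been tested numerically. Three questions remain open here: the smallest order $p$ in Theorem 1, mean-square boundedness exactly at $\alpha=2/(2n-1)$, and the critical exponent when the control link fades as well.

## A Appendix

### Proof of Lemma 1

(a) We work in class $j$. Let $E$ inject $\mathbb R^{d_j}$ into block $(j,1)$, and let $\Pi_h$ multiply block $(j,k)$ by $h^{1-k}$. Then $\Pi_he^{sN}=e^{(s/h)N}\Pi_h$ and $\Pi_hE=E$. Consider

$$\Gamma_h=\frac1h\sum_{s=0}^{h-1}e^{(s/h)N}EE^\top e^{(s/h)N^\top}.$$

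For $\xi\neq0$, the polynomial $s\mapsto E^\top e^{sN^\top}\xi$ is nonzero and has degree below $n$. So $\Gamma_h\succ0$ for $h\ge n$, and the limit of $\Gamma_h$ as $h\to\infty$ is also positive definite. The inverses $\Gamma_h^{-1}$ are thus uniformly bounded. The input

$$a_{h-1-s}=h^{-1}EE^\top e^{(s/h)N^\top}\Gamma_h^{-1}\Pi_h\Delta$$

gives $\Pi_hv_h=\Pi_h\Delta$ and the first bound in (7). The other two bounds follow from (6).

(b) The powers of the orthogonal matrix $S$ form a totally bounded set. So there are finitely many integers $t_k$ such that every power of $S$ is within $\varepsilon$ of some $S^{t_k}$. For every integer $t$, one of the numbers $t-t_k$ then lies in $\mathcal T_\ell$. This gives $g$.

By the Cayley–Hamilton theorem, the row $C_i(S^t-S^\ell)$ lies in the span of $C_i,\dots,C_iS^{D-1}$. For $t\in\mathcal T_\ell$ its norm is at most $\varepsilon\|C_i\|$. It is therefore a combination of these rows with coefficients bounded by a fixed multiple of $\varepsilon$, which proves (8). ∎

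### Proof of Lemma 3

The scales double, so $s_2-s\le2T\lesssim h$. The probes of earlier slots have returned to zero. Hence, during the test,

$$z_t=e^{(t-s)N}z_s+W_{s,t}+v_t,\qquad |W_{s,t}|_h\lesssim\Lambda h^{1/2},\qquad|v_t|_h\lesssim h^{1/2+\delta},\tag{12}$$

where $v_t$ is the current probe.

(b) Consider the slot $(i,\ell,\sigma)$ and put $\theta=h^{\mu_{k(i)}}$. The free motion of the probe alters only blocks with $k>k(i)$, which output $i$ does not see. So (8) gives $\sigma C_iS^tv_t\ge\theta/2$ on $J$.

For any $z$ we have $|C_iS^tz|\lesssim h^{k(i)-1}|z|_h$. The first two terms of (12), together with $e_t$, therefore contribute $\lesssim\Lambda h^{k(i)-1/2}\le\theta/\Lambda$ to the output. It follows that $\sigma y_t^{(i)}\ge\theta/4>Y$ on $J$. Also $\|x_t\|\lesssim h^{\mu_n}$. By Lemma 2(b), the slot reads $\sigma$.

(a) For real $t$ let $P_{i,\ell}(t)=f_{i,\ell}(e^{(t-s)N}z_s)$, a polynomial of degree below $n$. Let $\Phi$ be the maximum of $|P_{i,\ell}(t)|$ over all $i$, $\ell$ and $t\in[s_1,s_2]$.

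If $f_{i,\ell}(e^{tN}z)=0$ for all $i$, $\ell$ and $t\in[0,1]$, then this holds for all $t$. By the Cayley–Hamilton theorem $C_cA_c^tz=0$ for all integers $t\ge0$, and so $z=0$. Equivalence of norms now gives

$$\|e^{(s_1-s)N}z_s\|\lesssim\Phi.\tag{13}$$

Choose $i$, $\ell$ and $t_0$ attaining $\Phi$, and let $\sigma$ be the sign of $P_{i,\ell}(t_0)$. By Markov's inequality for polynomials, $|P_{i,\ell}'|\le2(n-1)^2\Phi/T$ on $[s_1,s_2]$. A round has length $T/(4n^2)$, so $\sigma P_{i,\ell}\ge\Phi/2$ throughout the round containing $t_0$.

Consider the slot $(i,\ell,-\sigma)$ of that round. At its sampling times, (8) gives

$$\sigma C_iS^te^{(t-s)N}z_s\ge\Phi/2-c_0\varepsilon\Phi\ge\Phi/4.$$

By (12), all other contributions to $y_t^{(i)}$ are $\lesssim\Lambda h^n$. If $\Phi$ exceeded a sufficiently large multiple of $\Lambda h^n$, we would have $\sigma y_t^{(i)}>Y$ on $J$. By Lemma 2(b) this slot could not read $-\sigma$, and the test would fail.

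Hence $\Phi\lesssim\Lambda h^n$. Since $\|e^{tN}\|\lesssim h^{n-1}$ for $|t|\le T$, the claim follows from (12) and (13). ∎

### Proof of Lemma 4

Let $v_t$ be the sum of all probes, and define the scaled state

$$\xi_{j,k}(t)=L^{-1}\tau_j^{j-k}(z_t-v_t)_{j,k},\qquad|\xi_j|=\max_k\|\xi_{j,k}\|.$$

Let $\zeta(t)\in\ker N$ consist of the leading blocks of $\xi(t)$. The probes vanish at both ends of the phase, so $|\xi_j|\le1$ initially. Since $\tau_j(L/2)\le\tau_j(L)$, it suffices to prove that $|\xi_j|\le1/2$ at the end.

In this proof, the constants in $O(\cdot)$ depend only on $A$ and $C$, and not on $R$ or $\varepsilon$. The symbol $o(1)$ denotes a quantity that, for fixed $R$ and $\varepsilon$, tends to zero uniformly as $\Lambda\to\infty$.

*Step 1: one cycle.* Free motion over $s$ steps multiplies $\xi_j$ by $e^{(s/\tau_j)N}$. By regularity, the noise over any part of a cycle contributes to $\xi_j$ an amount

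$$\lesssim\frac{\Lambda\tau_j^{1/2}}{L\tau_j^{1-j}}\lesssim\Lambda\tau_j^{-\delta}=o(1).$$

In particular, this amount is at most $\varepsilon$.

Consider a cycle of class $j$ that starts at $t_0$. Let $\beta\ge\varepsilon$. Suppose that every estimate used in its correction satisfies $|\hat f_{i,\ell}-f_{i,\ell}(\zeta)|\le\beta$ at the time it is completed. Suppose also that $|\xi_{j'}|\le\eta$ for all $j'<j$ at those times.

By (9), the $n$ arguments of $F_j$ differ from $(e^{lN}\xi_j(t_0))_{j,j}$, $l=1,\dots,n$, by $O(\beta+\eta)$. Hence $\hat\xi=e^{(n+1)N}\xi_j(t_0)+O(\beta+\eta)$. The correction adds $-\hat\xi$ by the end of the cycle, and by (7) it adds $O(\|\hat\xi\|)$ at intermediate times. So there is $c_1\ge1$, depending only on $A$ and $C$, such that

$$\begin{aligned}|\xi_j|&\le c_1\big(|\xi_j(t_0)|+\beta+\eta\big)&&\text{during the cycle},\\ |\xi_j|&\le c_1(\beta+\eta)&&\text{at its end}.\end{aligned}\tag{14}$$

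Set $K_0=0$, $K_j=2c_1^2(1+K_{j-1})$ and $K=K_n$. Fix an integer $R\ge K$ such that $|f_{i,\ell}(\zeta)|\le R-1$ whenever $\zeta\in\ker N$ has all blocks of norm at most $K$.

*Step 2: one sweep.* Consider a sweep of class $j$ that ends at $t_1$. Suppose that $|\xi_{j'}|\le K$ for all $j'$ throughout this sweep, including at $t_1$.

By induction on the class, all sweep targets are $O(RL)$. By (7), a probe of class $j'$ thus has a leading block of size $O(RL)$ and other blocks of size $O(RL/h_{j'})$. It moves by $O(RL/h_{j'})$ per step.

Let $t$ be a sampling time of the slot $(i,\ell,\theta)$. Since $z_t=O(RL)$ and $\|e_t\|\le\Lambda$, inequality (8) gives

$$L^{-1}y_t^{(i)}=L^{-1}f_{i,\ell}(z_t)+O(R\varepsilon)+o(1).$$

We evaluate $f_{i,\ell}(z_t)$ term by term.

- All non-leading blocks of $z_t$ are $o(1)L$, and output $i$ sees no leading block of a class above $j$.
- For $j'\le j$ we have $t_1-t\le\varepsilon\tau_{j'}$, and every vector $\hat\xi$ is $O(R)$. By (7), $\xi_{j'}$ changes by $O(R\varepsilon)+o(1)$ between $t$ and $t_1$.
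- For $j'<j$ we have $h_j/h_{j'}=o(1)$. So the probes of these classes move by $o(1)L$ during the slot.
- The slot's own probe equals its target at time $t$, because the target lies in $\ker N$. It contributes $-\theta L-f_{i,\ell}(v^<)$, which cancels the probes of the lower classes up to $o(1)L$.

Write $f^*=f_{i,\ell}(\zeta(t_1))$. As $R$ is now fixed, there is $c_2$, independent of $\varepsilon$, such that for large $\Lambda$

$$\big|L^{-1}y_t^{(i)}-(f^*-\theta)\big|\le c_2\varepsilon.$$

If $|f^*-\theta|\ge(c_2+1)\varepsilon$, then at all sampling times $y_t^{(i)}$ has the sign of $f^*-\theta$ and modulus at least $\varepsilon L>Y$. Moreover $\|x_t\|\lesssim L\lesssim h_j^{\mu_n}$. By Lemma 2(b), the slot reads $\operatorname{sgn}(f^*-\theta)$.

Put $\beta=(c_2+2)\varepsilon$, and fix $\varepsilon$ so small that $\beta K\le1/2$ and the conditions of Section 3.3 hold. Since $|f^*|\le R-1$, the grid contains a point of $[f^*-\beta,\,f^*-\beta+\varepsilon]$, and its slot reads $+1$. No slot with $\theta\ge f^*+\beta$ reads $+1$. Hence $|\hat f_{i,\ell}-f^*|\le\beta$.

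*Step 3: boundedness.* We show by induction on time that $|\xi_j|\le K_j$ for all $j$ throughout the phase. Suppose that this holds up to time $t$. By Step 2, all estimates completed by time $t$ have error at most $\beta\le1$. These are the only estimates on which $\xi(t+1)$ depends.

So (14) applies up to time $t+1$ with $\eta=K_{j-1}$. Each cycle of class $j$ begun so far starts with $|\xi_j|\le c_1(1+K_{j-1})$. Therefore

$$|\xi_j(t+1)|\le(c_1^2+c_1)(1+K_{j-1})\le K_j.$$

*Step 4: contraction.* By Steps 2 and 3, all estimates in the phase have error at most $\beta$. Let $T_j$ be the end of the $j$th cycle of class $1$, and let $T_0$ be the start of the phase. We show by induction on $j$ that $|\xi_j|\le\beta K_j$ from time $T_j$ onward.

For cycles of class $j$ that start at or after $T_{j-1}$, we may take $\eta=\beta K_{j-1}$ in (14). These cycles end with $|\xi_j|\le c_1\beta(1+K_{j-1})$. One of them ends at $T_j$, because $\tau_j$ divides $\tau_1$. During all later cycles, (14) gives $|\xi_j|\le\beta K_j$.

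The phase ends at $T_n$, when $|\xi_j|\le\beta K\le1/2$ for every $j$. ∎

### Proof of Lemma 5

Put $H=\Lambda^{2/\delta}$. We may assume that $h_0$ and $L_0$ are not large. All exponents below depend only on $n$ and $\delta$, and constants are absorbed by increasing $\Lambda_0$. The exponent $\chi'$ is chosen last, so that every time we consider lies in the interval of (G1).

A phase at level $L$ lasts $\lesssim L^{1/\mu_1}\le L^2$ steps. Hence an episode that passes its test at scale $h$ lasts $\lesssim h^{2\kappa}$ steps.

*An episode that passes at a large scale ends near the origin.* Let $h\ge H$ be that scale. By (G2) and Lemma 3(a), $\|z\|\lesssim\Lambda h^{2n}$ at the end of the test. The set $\mathcal B(L)$ contains the ball of radius

$$\min_jL\tau_j^{1-j}\gtrsim L^{(1/2+\delta)/\mu_n}\ge L^{1/(2n)}.$$

For $L=h^\kappa$ the last quantity is $h^{3n}$. So the first phase starts with $z\in\mathcal B(h^\kappa)$.

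By Lemma 4, $z\in\mathcal B(L')$ at the start of the first phase whose level $L'$ is not large. We have $L'\le(2H)^n$. At that time $\|z\|\lesssim L'$, and $\lesssim(L')^2$ steps of the episode remain. By (11), the episode ends with $\|z\|\le\Lambda^{\chi_1}$ for some exponent $\chi_1$. This bound does not depend on $h$ or on the state at the start of the episode.

Now choose $\chi$ so that $\Lambda^\chi/2$ exceeds both $\Lambda^{\chi_1}$ and the bound of Lemma 3(a) for $h=H$. Number the episodes from time $s$ as $0,1,2,\dots$. There are two cases.

*Case 1: episodes $0,\dots,\lceil\Lambda\rceil$ all pass at scales below $H$.* Together they last $\lesssim\Lambda H^{2\kappa}$ steps. By (G3), one of the episodes $1,\dots,\lceil\Lambda\rceil$ has only faithful test slots. By Lemma 3(a), it starts with $\|z\|\le\Lambda^\chi/2$. Let $s'$ be its starting time.

*Case 2: otherwise.* Consider the first episode that does not pass at a scale below $H$. It starts within $\lesssim\Lambda H^{2\kappa}$ steps of $s$. By (11), it starts with $\|z\|\le\Lambda^{\chi_2}$ for some exponent $\chi_2$. By (G2) and Lemma 3(b), it passes at a large scale $h\le2\max\{H,\Lambda^{2\chi_2}\}$. It therefore ends within $\lesssim h^{2\kappa}$ steps, with $\|z\|\le\Lambda^{\chi_1}\le\Lambda^\chi/2$. Let $s'$ be its ending time.

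In both cases all times involved exceed $s$ by at most a fixed power of $\Lambda$. This power determines $\chi'$. ∎

### Proof of Theorem 1

The constraint (2) holds by Proposition 1.

*Step 1: the event $\mathcal G$ is likely.* Burkholder's inequality [18] implies that martingale differences $X_l$ in Euclidean space satisfy $\|\sum_lX_l\|_{L^p}^2\le c_p\sum_l\|X_l\|_{L^p}^2$ for $p\ge2$. With (6), this gives $\mathbb E|W_{s,t}|_{t-s}^p\lesssim(t-s)^{p/2}$. By (5), $\sup_t\mathbb E\|e_t\|^p<\infty$. A union bound shows that (G1) fails with probability $\lesssim\Lambda^{2\chi'-p}$.

At most $n$ slots start at any one time. So by Lemma 2(a), (G2) fails with probability $\lesssim\Lambda^{\chi'}e^{-\gamma\Lambda^2}$.

A test has at most $8n^2qD$ slots. By Lemma 2(a) and (10), an episode contains an unfaithful test slot with probability at most $1/2$, given the past at its start. So (G3) fails with probability at most $2^{-\Lambda}$. Altogether, uniformly in $s$,

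$$\mathbb P\big(\mathcal G(s,\Lambda)^c\big)\lesssim\Lambda^{2\chi'-p}.\tag{15}$$

*Step 2: the last return.* Fix $t$ and $M\ge M_0$, where $M_0$ is a large constant. Put

$$\lambda=\frac1{2(\chi+n\chi')},\qquad\Lambda_s=(M+t-s)^\lambda\quad(0\le s\le t).$$

We claim that

$$\{\|x_t\|>M\}\ \subset\ \{\|z_0\|>\Lambda_0'\}\ \cup\ \bigcup_{s=0}^t\mathcal G(s,\Lambda_s')^c,\tag{16}$$

where, to avoid a clash with the constant $\Lambda_0$, we write $\Lambda_s'$ for $(M+t-s)^\lambda$ in the events $\mathcal G$, and the first event is understood as $\{\|z_0\|>(M+t)^{\chi\lambda}\}$. In the rest of the proof we use only the notation $\Lambda_s'=(M+t-s)^\lambda$. Thus the claim is that $\|x_t\|\le M$ whenever

$$\|z_0\|\le(M+t)^{\chi\lambda}\quad\text{and}\quad\mathcal G(s,\Lambda_s')\text{ holds for all }s\le t.\tag{17}$$

Assume (17). Call $s\le t$ a *return* if an episode starts at $s$ and $\|z_s\|\le(\Lambda_s')^\chi$. Time $0$ is a return. Let $s$ be the last return. Lemma 5 provides an episode that starts at some $s'>s$, with

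$$\|z_{s'}\|\le\tfrac12(\Lambda_s')^\chi,\qquad s'-s\le(\Lambda_s')^{\chi'}\le\tfrac12(M+t-s).$$

If $s'\le t$, then $M+t-s'\ge(M+t-s)/2$. Since $\chi\lambda\le1$, this gives $(\Lambda_{s'}')^\chi\ge(\Lambda_s')^\chi/2$, so $s'$ would be a later return. Hence $t<s'$.

It follows that $t$ lies in the regular interval starting at $s$, and that $t-s\le M$. By (11),

$$\|x_t\|\lesssim(\Lambda_s')^{\chi+n\chi'}\le(2M)^{1/2}.$$

Thus $\|x_t\|\le M$ if $M_0$ is large, which proves the claim.

*Step 3: summation.* Take $p=2\chi'+(r+2)/\lambda$. By (15) and the claim,

$$\mathbb P(\|x_t\|>M)\ \lesssim\ M^{-\chi\lambda p}+\sum_{k\ge0}(M+k)^{-(r+2)}\ \lesssim\ M^{-r-1},$$

uniformly in $t$. Integrating against $rM^{r-1}\,dM$ completes the proof. ∎

### Proof of Corollary 1

Assumption (A2) holds with $\gamma=1/2$ and $\alpha=Y=0$. Every slot is faithful and $W_{s,t}=0$. By (5), $\mathcal G(s,\Lambda)$ therefore holds as soon as $\Lambda\ge c(1+\rho^s\|x_0\|)$.

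Take $M=M_0$ in (17), with $M_0^\lambda\ge2c$. Suppose that $\|x_0\|\le X$ and that $t$ is large in terms of $X$. For $s\ge t/2$ we have $\rho^s\|x_0\|\le1$. For $s<t/2$ we have $\Lambda_s'\ge(t/2)^\lambda\ge c(1+X)$. The condition on $z_0$ also holds, so (17) is satisfied.

Hence there is $t^*(X)\ge1$ such that $\|x_t\|\le M_0$ for all $t\ge t^*(X)$. Since the inputs are bounded, there is also $M_1$ such that $\|x_0\|\le2M_0$ implies $\sup_t\|x_t\|\le M_1$.

Now run the policy in stages $k=1,2,\dots$. At stage $k$, restart it and multiply its inputs by $2^{-k}$. Signs are invariant under scaling, so during this stage $2^kx_t$ is a trajectory of the original closed loop.

Given the lengths of the earlier stages, there is a number $X_k$ that bounds $\|2^kx\|$ at the start of stage $k$ whenever $\|x_0\|\le k$. Let stage $k$ last $t^*(X_k)$ steps. For every $k\ge\|x_0\|$, stage $k$ ends with $\|x\|\le2^{-k}M_0$. Then $\|x_t\|\le2^{-k-1}M_1$ throughout stage $k+1$, and so $x_t\to0$. ∎
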